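\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\SubName}{}
\newtheorem{SubInner}[equation]{\SubName}
\newenvironment{sub}[1]{\renewcommand{\SubName}{#1}\begin{SubInner}}{\end{SubInner}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Mb}{\overline M}
\newcommand{\m}{\mathfrak m}
\newcommand{\cK}{\mathcal K}
\newcommand{\dq}{/\!/}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
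\title{Finite H--spaces and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected finite H--space is homotopy equivalent to a closed PL manifold if the $2$--torsion subgroup of its fundamental group is cyclic, or if its semisimple dimension is congruent to $2$ mod $4$. In many cases the manifold is smooth and parallelizable. No associativity is assumed. The proof depends on finding a cochain-level substitute for a maximal torus, and using it to show that the Reidemeister torsion of the H--space is trivial.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected CW complex which has a multiplication with a two-sided unit, and assume that $H_*(X;\Z)$ is finitely generated. We call $X$ a \emph{finite H--space}. There is a splitting $X\simeq (S^1)^b\times X_0$ in which $X_0$ is a finite H--space with finite fundamental group. The space $X_0$ satisfies Poincar\'e duality \cite{BrTorsion} in some dimension $n$, which we call the \emph{semisimple dimension} of $X$.

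The basic examples are the connected compact Lie groups, and a question which dates from the beginning of surgery theory asks whether every finite H--space is homotopy equivalent to a closed manifold. We prove the following.

\begin{thm}[See Section~\ref{CSurgery}]\label{Main}
Suppose that $X$ is a finite H--space of semisimple dimension $n$, and that $\pi$ is the torsion subgroup of $\pi_1X$.
\begin{enumerate}
\item If the Sylow $2$--subgroup of $\pi$ is cyclic, or if $n\equiv2$ mod $4$, then $X$ is homotopy equivalent to a closed PL manifold.
\item The manifold can be taken to be smooth and parallelizable if the Sylow $2$--subgroup of $\pi$ is cyclic and $n\equiv0,1$ mod $4$, or if $\pi$ has odd order and $n\equiv3$ mod $4$.
\end{enumerate}
\end{thm}

Browder \cite{BrAarhus} treated simply connected $X$, and obtained a smooth manifold if $n\not\equiv2$ mod $4$. The closest earlier result is due to Cappell and Weinberger \cite{CW}, who obtained a topological manifold if $\pi_1X$ is a $p$--group for an odd prime $p$, or is infinite with cyclic $2$--torsion.

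\begin{sub}{Loop spaces}
If $X$ has a classifying space, then at each prime $X$ has a maximal torus. Dwyer and Wilkerson \cite{DW} determined the normalizer of this torus at the prime $2$, and the classification they were aiming at has since been completed \cite{AGMV,AG,Moller}. The torus also settles the manifold question for loop spaces. Notbohm \cite{Notbohm} used $p$--compact groups to show that the finiteness obstruction vanishes. Bauer, Kitchloo, Notbohm and Pedersen \cite{BKNP} used them to construct circle fibrations which make the surgery obstruction vanish. None of these methods is available without a classifying space.
\end{sub}

\begin{sub}{H--spaces}
A connected compact Lie group is a torus bundle over its flag manifold. Our main observation is that part of this structure survives in the cochains of any finite H--space. Suppose that $\pi=\pi_1X$ is a $p$--group of rank $k$. Embedding $\pi$ in a $k$--torus gives Chern classes $y_1,\dots,y_k\in H^2(X;\Zp)$.

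\begin{prop}[See Section~\ref{CPurity}]
Every homogeneous polynomial relation among the $y_j$ which holds in $H^*(X;\Fp)$ is the reduction of one which holds in $H^*(X;\Zp)$.
\end{prop}

Lifting a minimal set of relations gives a complete intersection $R$, finite and free over $\Zp$, which takes the place of the cohomology of the flag manifold.

\begin{prop}[See Proposition~\ref{Model}]
The complex $C^*(X;\Zp\pi)$ is equivalent to a differential graded $R\otimes\Zp\pi$--module which is finitely generated and free as a graded module.
\end{prop}

To prove this we play cup products off against translations in order to remove some Massey products. This is possible even though the translations satisfy no associative law.

The \emph{rank} of $X$ is the number of generators of the exterior algebra $H^*(X;\Q)$. If the rank is at least $2$, the determinant line of $C^*(X;\Q\pi)$ has a canonical generator (Definition~\ref{Canonical}). The model above leads to the following statement, from which we derive Theorem~\ref{Main}.

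\begin{prop}[See Theorem~\ref{Integral} and Proposition~\ref{Simple}]\label{IntroTorsion}
Suppose that $X$ is a finite H--space of rank at least $2$, with any finite fundamental group $\pi$. Then the canonical generator is a generator over $\Z\pi$. In particular, $X$ is homotopy equivalent to a weakly simple finite Poincar\'e complex with trivial Reidemeister torsion.
\end{prop}

The use of Reidemeister torsion for nilpotent spaces goes back to Mislin \cite{Mislin} and to \cite{CW}. Our operators are related to Eisenbud's systems of homotopies \cite{Eisenbud}, and our model to the algebraic products of spheres of Benson and Carlson \cite{BC}.

\begin{rem}
We do not settle the manifold question in general. Suppose that the Sylow $2$--subgroup of $\pi$ is not cyclic and that $n\not\equiv2$ mod $4$. Then Proposition~\ref{IntroTorsion} leaves a $2$--primary torsion obstruction which we have not evaluated. In the cases covered by \ref{Main}(1) but not by \ref{Main}(2), we have not evaluated the Arf invariant which stands between the PL and smooth conclusions.
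\end{rem}
\end{sub}

\begin{sub}{Organization of the paper}
Section~\ref{CVolumes} sets up a way of handling determinants. Section~\ref{CBundle} recalls what we need about finite H--spaces and describes a torus bundle over $X$. Section~\ref{COperators} contains two lemmas about odd operators, which are used in Section~\ref{CModel} to build the model. Section~\ref{CTorsion} computes the torsion, and Section~\ref{CSurgery} carries out the surgery. The lemma on lifting relations is proved last, in Section~\ref{CPurity}.
\end{sub}

\begin{sub}{Notation and terminology}
We write $\Zp$ for the $p$--adic integers, $\Xt$ for the universal cover of $X$, $\chi$ for Euler characteristic, and $\Lambda(\cdots)$ for an exterior algebra. Operators are homogeneous, and $[\ ,\ ]$ is the graded commutator. Two operators \emph{commute} if this commutator vanishes.

A \emph{Hopf algebra} is a finite-dimensional connected graded Hopf algebra over $\Fp$ whose product is associative and graded commutative. The coproduct need not be coassociative. Such an algebra $E$ is free over any sub-Hopf algebra $Y$ \cite[4.4]{MM}, and we write $E\dq Y$ for $E/Y^+E$.
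\end{sub}

\section{Volumes}\label{CVolumes}

In this section we define the canonical generator mentioned above. We work only with complexes of Euler characteristic zero, which avoids the usual difficulties with signs.

Let $P$ be a finitely generated graded projective module over a commutative ring, with $\chi(P)=0$. A \emph{volume} on $P$ is a generator of the invertible module
\[
\Hom(\det P_{\rm even},\det P_{\rm odd}).
\]
An odd automorphism of $P$ determines a volume. If $P$ is filtered with projective subquotients of Euler characteristic zero, then volumes on the subquotients multiply to give a volume on $P$.

Call an odd operator $x$ on $P$ \emph{exact} if $x^2=0$ and there is a decomposition $P=U\oplus xU$ with $x$ injective on $U$. Let $x^*$ be zero on $U$ and inverse to $x$ on $xU$, and let $\vol(x)$ be the volume determined by $x+x^*$. This does not depend on $U$, since any two complements differ by a unipotent automorphism commuting with $x$.

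In particular, a contractible complex has a volume $\vol(d)$. Adding and cancelling contractible summands with these volumes lets us carry volumes along chain homotopy equivalences. This is the usual determinant functor \cite{KM}. Over a field it identifies the volumes on a complex with the volumes on its homology.

\begin{lem}\label{Rules}
Let $x$ and $x'$ be odd operators of square zero on $P$.
\begin{enumerate}
\item If $[x,x']=1$, then both are exact and $\vol(x)=\vol(x')$.
\item If $x$ is exact and $\chi(xP)=0$, then $\vol(cx)=\vol(x)$ for each unit $c$.
\item If $[x,x']=0$ and $P$ is free over $\Lambda(x,x')$, then $\vol(x)=\vol(x')$.
\item Suppose that $P$ is a complex over a field, that $x$ and $x'$ are chain maps, and that $[x,x']=1$. Then $\vol(x)$ on $P$ corresponds to $\vol(x)$ on $H(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) take $U=x'P$, so that $x^*=x'$. In (2) the two volumes differ by $c^{\chi(U)}$. For (3) it is enough to consider a free module on one generator, and there the two $2\times2$ matrices differ by a rotation through a right angle.

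In (4), $U=x'xP$ is a subcomplex and $P=U\oplus xU$. Split $U$ into its homology and a contractible complex, and apply (3) to $x$ and $d$ on the contractible part of $P$.
\end{proof}

Let $H$ be an exterior algebra over a field on $r\ge2$ generators of odd degree. Multiplication by a homogeneous indecomposable $z$ is exact. By \ref{Rules}(3), $\vol(z)$ is independent of $z$; if $z$ and $z'$ are dependent modulo decomposables, compare each with a third generator. We call this the \emph{standard volume} on $H$.

Now let $X$ be a finite H--space of rank $r\ge2$ with finite fundamental group $\pi$. Then $X$ is finitely dominated \cite{Mislin}, so $C^*(X;\Z\pi)$ is a perfect complex. The abelian group $\pi$ acts trivially on $H^*(\Xt)$. Thus $C^*(X;\Q\pi)$ is acyclic at each nontrivial character of $\pi$, and has homology $H^*(X;\Q)$ at the trivial character.

\begin{defn}\label{Canonical}
The \emph{canonical volume} $\epsilon$ on $C^*(X;\Q\pi)$ is given by $\vol(d)$ at the nontrivial characters, and by the standard volume on $H^*(X;\Q)$ at the trivial character.
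\end{defn}

\section{The torus bundle}\label{CBundle}

In this section we find the cohomology and homology classes from which our operators are made.

\begin{sub}{Results on finite H--spaces}
By Borel's theorem \cite[7.11]{MM}, the Poincar\'e polynomial of a Hopf algebra $E$ is a product of factors
\[
1+t^e\quad(e\text{ odd}),\qquad 1+t^e+\dots+t^{(p-1)e}\quad(e\text{ even}).
\]
Here $e$ runs through the degrees of the nonzero elements $z^{p^i}$, for $z$ in a Borel system of generators. Call these numbers the \emph{degrees} of $E$. They can be read off from the polynomial, starting with the smallest. It follows that the degrees of a sub-Hopf algebra of $E$ are degrees of $E$, and so is the degree of any nonzero primitive element.

\begin{thm}[Browder]\label{Browder}\ 
\begin{enumerate}
\item If $E$ is a differential Hopf algebra, then $E$ and $H(E)$ have the same number of odd degrees, and each even degree of $H(E)$ is a degree of $E$ \cite[\S3]{BrHopf}.
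\item In the homology Bockstein spectral sequence of a finite H--space, no nonzero primitive element of even degree is a boundary \cite[\S6]{BrTorsion}.
\end{enumerate}
\end{thm}

\begin{thm}[Lin \cite{LinOdd,LinTwo}, Kane \cite{Kane}]\label{LinKane}
Let $W$ be a simply connected finite H--space. Then $H^*(W;\Z)$ has no element of order $p^2$, and $H^*(W;\Fp)$ has no indecomposables in the degrees $2p^i$, $i\ge0$.
\end{thm}

In fact, for $p=2$ there are no indecomposables of even degree; Kane's proof requires no associativity. For $p$ odd, the indecomposables of even degree are of the form $\beta P^mu$ with $|u|=2m+1\ge3$. We also use the classical fact that, for a finite H--space, $H^*(-;\Zp)/\text{torsion}$ is an exterior algebra on generators of odd degree.
\end{sub}

\begin{sub}{The space $X'$}\label{Setup}
Suppose that $X$ is a finite H--space of rank $r$, and that $\pi=\pi_1X=\bigoplus_{j=1}^k\Z/q_j$ is a nontrivial $p$--group. Embed $\pi$ in $T=(S^1)^k$, let $\lambda\colon X\to BT$ be the resulting H--map, and put
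\[
B=H^*(BT;\Zp)=\Zp[y_1,\dots,y_k].
\]
The homotopy fibre $X'$ of $\lambda$ is an H--space with fundamental group $\Z^k$ and universal cover $\Xt$. Hence $X'\simeq(S^1)^k\times\Xt$. Let $x_j\in H^1(X';\Z)$ be the basis element which transgresses to $q_jy_j$. Let $\gamma$ be a loop in $X'$ dual to $x_1$. It maps to a generator $g$ of $\Z/q_1$.

Let $Y$ be the image of $B$ in $H^*(X;\Fp)$. This is a Hopf algebra generated by primitives of degree $2$, and so
\[
Y=\Fp[y_1,\dots,y_k]/(\ell_1^{m_1},\dots,\ell_k^{m_k}),
\]
where the $\ell_i$ are independent linear forms and the $m_i$ are powers of $p$. The $y_j$ form a minimal generating set for $H^2(X;\Zp)\cong\operatorname{Ext}(\pi,\Zp)$. They are therefore independent mod $p$, and $m_i\ge2$.

Put $Z=H^*(X;\Fp)\dq Y$. The Eilenberg--Moore spectral sequence for $X'$ has $E_2$--term $Z\otimes\Lambda(w_1,\dots,w_k)$ with the $w_i$ in filtration $-1$, and so it collapses. Thus $H^*(X';\Fp)$ contains $Z$, and is free over $Z$ on the square-free monomials in classes $w_i$ of degree $2m_i-1$.

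The class $w_i$ is obtained from a null-homotopy of $\lambda^*\ell_i^{m_i}$, and is well defined modulo $Z$. Since $\ell_i^{m_i}$ is primitive and is killed by $\beta$ and by the odd Steenrod squares, naturality gives
\begin{equation}\label{wFacts}
\beta w_i\in Z,\qquad w_i^2\in Z,\qquad \Delta w_i-w_i\otimes1-1\otimes w_i\in Z\otimes Z.
\end{equation}
The reductions of the $x_j$ come from $H^1(X;\Fp)$, and so lie in $Z$. Put $Q=Z/(x_1,\dots,x_k)$. Since $H^*(\Xt;\Fp)=H^*(X';\Fp)/(x_1,\dots,x_k)$, we see that $Q$ is a sub-Hopf algebra of $H^*(\Xt;\Fp)$, with quotient $\Lambda(w_1,\dots,w_k)$.
\end{sub}

The next lemma is proved in Section~\ref{CPurity}.

\begin{lem}\label{Purity}
There are homogeneous polynomials $f_i\in B$ such that $f_i\equiv\ell_i^{m_i}$ mod $p$ and $\lambda^*f_i=0$ in $H^*(X;\Zp)$.
\end{lem}

Choose a null-homotopy of each $\lambda^*f_i$. It gives a class in $H^*(X';\Zp)$ whose reduction is one of the possible choices for $w_i$. From now on $w_i$ denotes this class or any of its images.

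\begin{lem}\label{Dual}
There are classes $v_i\in H_{2m_i-1}(\Xt;\Zp)$ with the following property. The action of $v_i$ on $H^*(X';\Fp)$ by translation is a derivation $\partial_i$ such that $\partial_iZ=0$ and $\partial_iw_j=\delta_{ij}$.
\end{lem}

\begin{proof}
Let $\bar v_i\in H_*(\Xt;\Fp)$ be the functional which takes the coefficient of $w_i$ in the quotient $\Lambda(w_1,\dots,w_k)$. It is primitive, and so it acts as a derivation. The formulas follow from \eqref{wFacts} and the fact that $Z$ is a sub-Hopf algebra.

At each stage of the Bockstein spectral sequence of $\Xt$, the differential of $\bar v_i$ is a primitive boundary of even degree. It is zero by Theorem~\ref{Browder}(2), and so $\bar v_i$ lifts.
\end{proof}

\begin{lem}\label{Rational}
Let $H=H^*(X;\Qp)$, so that $H^*(X';\Qp)=\Lambda(x_1,\dots,x_k)\otimes H$. The classes $w_i$ lie in $H$, and
\[
H=\Lambda(w_1,\dots,w_k)\otimes H_0
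\]
for an exterior algebra $H_0$ on $r-k$ generators. Translation by $\gamma$ acts on $H^*(X';\Qp)$ as $\partial/\partial x_1$.
\end{lem}

\begin{proof}
Write $f_i=\sum_jc_{ij}y_j$, where the $c_{ij}$ have positive degree. Rationally $\lambda^*y_j$ is a coboundary. This gives a second null-homotopy of $\lambda^*f_i$, which contributes zero on $X'$ because the $c_{ij}$ vanish there. The difference between the two null-homotopies is a class in $H$ which restricts to $w_i$.

Pairing with the $v_j$ shows that the $w_i$ are independent modulo $p$ and decomposables in $H^*(\Xt;\Zp)/\text{torsion}$. They are therefore part of a system of generators for $H\cong H^*(\Xt;\Qp)$. Finally, $\gamma$ acts as a derivation, and it kills $H$ because $g$ has finite order.
\end{proof}

\section{Odd operators}\label{COperators}

In this section we show how to change a null-homotopy into one whose square is zero.

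Let $S$ be a finitely generated commutative graded $\Zp$--algebra, concentrated in even nonnegative degrees, with $S^0$ local and finite over $\Zp$. Let $\m$ be its homogeneous maximal ideal. Let $M$ be a differential graded $S$--module which is finitely generated and free as a graded module. All operators are $S$--linear. We write $\equiv$ for equality of the induced operators on $M/\m M$.

In each degree $\End(M)$ is a finitely generated $\Zp$--module. Its submodules are therefore closed, and the powers of the ideal $\m\End(M)$ tend to zero.

\begin{lem}\label{Correct}
Suppose that $a$ and $b$ are odd operators with $[d,a]=f\in S$, $[d,b]=0$ and $[a,b]\equiv1$. Then the algebra $\mathcal E$ generated by $a$ and $b$ contains operators $\tilde a$ and $\tilde b$ such that
\[
[d,\tilde a]=f,\qquad[d,\tilde b]=0,\qquad\tilde a^2=0,\qquad[\tilde a,\tilde b]=1.
\]
Moreover, $\tilde a-a$ lies in the ideal $J$ of $\mathcal E$ generated by $a^2$.
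\end{lem}

\begin{proof}
The operator $a^2$ is nilpotent on $M/\m M$, since its degree is not zero. Also $[a^2,b]=[a,[a,b]]\equiv0$. Thus $J$ is nilpotent mod $\m$, and its powers tend to zero.

We construct operators $a_s\in a+J$ with $[d,a_s]=f$ and $a_s^2\in J^{2^s}$, starting with $a_0=a$. Both $a_s^2$ and $u=[a_s,b]$ are chain maps. Since $u-1\in J+\m\End(M)$, the geometric series inverts $u$ in $\mathcal E$. Put
\[
a_{s+1}=a_s-bu^{-1}a_s^2.
\]
Then $[d,a_{s+1}]=f$. From $[a_s,bu^{-1}]=1-b[a_s,u^{-1}]$ we get
\[
a_{s+1}^2=b[a_s,u^{-1}]a_s^2+(bu^{-1}a_s^2)^2.
\]
Since $[a_s,u^{-1}]=-u^{-1}[a_s^2,b]u^{-1}$, this lies in $J^{2^{s+1}}$.

Let $\tilde a$ be the limit of the $a_s$. Then $\tilde a^2=0$, so $\tilde a$ commutes with $[\tilde a,b]$. Take $\tilde b=b[\tilde a,b]^{-1}$.
\end{proof}

For any operator $c$, set
\begin{equation}\label{Projection}
\Pi(c)=[\tilde a,\tilde bc]=c-\tilde b[\tilde a,c].
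\end{equation}

\begin{lem}\label{Quotient}
In the above situation, suppose that $f\in\m$ is not a zero divisor.
\begin{enumerate}
\item The complex $M_1=M/(\tilde aM+fM)$ is finitely generated and free over $S/f$, and $M\to M_1$ is a quasi-isomorphism.
\item The operator $\Pi(c)$ commutes with $\tilde a$, and so acts on $M_1$. If $[d,c]\in S$, then $[d,\Pi(c)]=[d,c]$.
\item If $c'$ commutes mod $\m$ with $a$ and $b$, then $\Pi(c')\equiv c'$ and $[c',\Pi(c)]\equiv\Pi([c',c])$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $M=U\oplus\tilde aU$, where $U=\tilde b\tilde aM$ is free. Thus $M_1\cong U/fU$ as a graded module. Since $d\tilde a=f-\tilde ad$, the kernel of $M\to M_1$ is $\tilde aU\oplus d\tilde aU$, and $d$ is injective on $\tilde aU$. The kernel is therefore acyclic. Statements (2) and (3) follow from \eqref{Projection} and the Jacobi identity.
\end{proof}

\section{A model for the cochains}\label{CModel}

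In this section we apply the above lemmas in the situation of \ref{Setup}. Put
\[
A=\Zp\pi,\qquad S=A\otimes B,\qquad R=B/(f_1,\dots,f_k).
\]
The $f_i$ form a regular sequence mod $p$. Hence they form a regular sequence in $S$, and $R$ is finite and free over $\Zp$.

\begin{sub}{The complex $M$}
The cochain algebra $C^*(BT;\Zp)$ is formal as an $E_2$--algebra \cite{Franz}. We may therefore treat the cochains of a space over $BT$ as a differential graded $B$--algebra. In the same way, $C^*(X;A)$ is an $S$--module on which $C^*(X;\Zp)$ acts $S$--linearly. By Eilenberg--Moore, the derived tensor product with $\Zp$ over $B$ corresponds to passing from $X$ to $X'$.

The Koszul resolution of the diagonal builds the $S$--module $C^*(X;A)$ from copies of $S\otimes_AC^*(X;A)$ by finitely many mapping cones. Since $C^*(X;A)$ is perfect over the local ring $A$, it has a finitely generated semifree model over $S$. After cancelling contractible summands we obtain a model $M$ with $d\equiv0$. Then
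\[
M/\m M=H^*(X';\Fp),
\]
and maps and homotopies in the derived category are represented by operators on $M$.
\end{sub}

\begin{sub}{The operators}
Null-homotopies of $\lambda^*f_i$ and $\lambda^*(q_1y_1)$ give operators $a_i$ and $x$ on $M$ with
\[
[d,a_i]=f_i,\qquad[d,x]=q_1y_1.
\]
Since $\lambda$ is an H--map, translation $X'\times X\to X$ is a map over $BT$. On $\Xt\times X$ it preserves the coefficient system, so slant product with $v_i$ gives an operator $b_i$. Translation around $\gamma$ gives a homotopy $D$ between the identity and the deck transformation $g$. With suitable sign conventions,
\[
[d,b_i]=0,\qquad[d,D]=g-1.
\]

All of these operators induce chain maps on $M\otimes_S\Zp\simeq C^*(X';\Zp)$. There $a_i$ and $x$ are multiplication by $w_i$ and $x_1$, while $b_i$ and $D$ are translation by $v_i$ and $\gamma$. Lemma~\ref{Dual} gives
\begin{equation}\label{Relations}
\begin{gathered}
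[a_i,b_j]\equiv\delta_{ij},\qquad[a_i,a_j]\equiv0\quad(i\ne j),\\
[x,a_i]\equiv[x,b_i]\equiv0,\qquad[x,D]\equiv1.
\end{gathered}
\end{equation}
No relation between two translation operators appears in this list. This is why we can do without associativity.
\end{sub}

Let $\Qp$ be a module over $A$ and over $S$ by way of the augmentations.

\begin{prop}\label{Model}
There is an $S$--linear quasi-isomorphism $M\to\Mb$, where $\Mb$ is a differential graded $A\otimes R$--module which is finitely generated and free as a graded module. The complex $V=\Mb/R^+\Mb$ has the following properties.
\begin{enumerate}
\item $V$ is a retract of $M\otimes_B\Zp\simeq C^*(X';A)$.
\item There are odd operators $\tilde D$ and $\tilde x$ on $V$ with
\[
[d,\tilde D]=g-1,\qquad[d,\tilde x]=0,\qquad\tilde D^2=0,\qquad[\tilde D,\tilde x]=1.
\]
\item The natural map identifies $H(V\otimes_A\Qp)$ with
\[
H^*(X';\Qp)/(w_1,\dots,w_k)=\Lambda(x_1,\dots,x_k)\otimes H_0,
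\]
and $\tilde D$ acts there as $\partial/\partial x_1$.
\end{enumerate}
In addition, there is an operator $\tilde a_1$ on $M$ with $[d,\tilde a_1]=f_1$, which acts on $H^*(X';\Qp)$ as $w_1$ and whose image maps to zero in $\Mb$.
\end{prop}

\begin{proof}
Apply Lemmas~\ref{Correct} and \ref{Quotient} to $(a_1,b_1)$. We obtain $M_1$ over $S/f_1$, and we let each remaining operator $c$ act on $M_1$ as $\Pi(c)$. The commutators with $d$ are unchanged. By \ref{Quotient}(3), applied with $c'=a_j$ or $c'=x$, the relations \eqref{Relations} continue to hold among the remaining operators. We can therefore repeat the process with $(a_2,b_2)$, and so on. After $k$ steps we reach $\Mb=M_k$, which still carries $x$ and $D$.

On $V$ the operator $x$ is a chain map. Applying Lemma~\ref{Correct} over $A$, with $a=D$ and $b=x$, gives (2).

At step $i$, both $\tilde a_i$ and $\tilde b_i$ induce chain maps on $N=M_{i-1}\otimes_B\Zp$. Thus $N=\tilde a_iN\oplus\tilde b_i\tilde a_iN$ as a complex, and $M_i\otimes_B\Zp=N/\tilde a_iN$ is a retract of $N$. This proves (1).

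For (3), suppose inductively that
\[
H(M_{i-1}\otimes_S\Qp)=H^*(X';\Qp)/(w_1,\dots,w_{i-1}),
\]
and that $a_j$ ($j\ge i$), $x$ and $D$ act there as $w_j$, $x_1$ and $\partial/\partial x_1$. Then $a_i^2$ acts as zero, and so $\tilde a_i$ acts as $w_i$. The splitting of $N$ identifies the next homology group with the quotient by $w_i$. By Lemma~\ref{Rational}, the operators $w_j$, $x_1$ and $\partial/\partial x_1$ commute with $w_i$, and so by \eqref{Projection} they are not affected by $\Pi$. At the last step $D^2$ acts as zero, and so $\tilde D$ acts as $D$ does.
\end{proof}

\section{The torsion of an H--space}\label{CTorsion}

In this section we prove the following theorem.

\begin{thm}\label{Integral}
Suppose that $X$ is a finite H--space of rank $r\ge2$ with finite fundamental group $\pi$. Then $\epsilon$ comes from a volume on $C^*(X;\Z\pi)$.
\end{thm}

We need a calculation with Koszul complexes. Let
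\[
\cK=\Qp[y_1,\dots,y_k]\otimes\Lambda(x_1,\dots,x_k),\qquad dx_j=q_jy_j.
\]
Let $f_i=\sum_jc_{ij}y_j$, $1\le i\le k$, be any regular sequence of forms of degrees $m_i\ge2$. Put $\hat w_i=\sum_jc_{ij}x_j/q_j$, so that $d\hat w_i=f_i$. The complex $K=\cK/(f_1,\dots,f_k)$ has homology $\Lambda(\hat w_1,\dots,\hat w_k)$. Define a scalar $c$ by the condition that $\vol(x_1)$ on $K$ corresponds to $c\cdot\vol(\hat w_1)$ on $H(K)$.

\begin{lem}\label{Koszul}
If $k\ge2$, then $c=1$.
\end{lem}

\begin{proof}
Let the forms $f_i$ vary over an algebraic closure of $\Qp$. The regular sequences form the complement of the irreducible hypersurface on which the resultant vanishes. Over this complement $K$ and $H(K)$ are vector bundles, and $c$ is an invertible regular function. It is therefore a constant times a power of the resultant. Multiplying $f_2$ by a scalar changes neither $K$ nor $\hat w_1$, so the power is zero.

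It remains to evaluate $c$ at $f_i=y_i^{m_i}$. In this case $K=K_1\otimes K'$, where $K_1$ involves only $x_1$ and $y_1$, and $\chi(K')=0$. Write $K'=H(K')\oplus K''$ with $K''$ contractible. On $K_1\otimes H(K')$ the ratio of the two volumes is the corresponding ratio for $K_1$, raised to the power $\chi(K')=0$. On $K_1\otimes K''$, filter by powers of $y_1$ and use \ref{Rules}(3) to get $\vol(x_1)=\vol(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Integral}]
It is enough to show that $\epsilon$ is a volume over $\Zp\pi$ for each prime $p$. Let $\pi_p$ be the Sylow $p$--subgroup of $\pi$, and write $\Zp\pi=\Zp\pi_p\times A'$. Since $\pi$ acts trivially on $H^*(\Xt)$, the complex $C^*(X;A')$ is contractible, and there is nothing to prove over $A'$. For the same reason, passing to the cover of $X$ with fundamental group $\pi_p$ does not change $C^*(X;\Zp\pi_p)$ or its canonical volume. We may thus assume that $\pi$ is a $p$--group.

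Suppose first that $\pi$ is trivial. The standard volume is integral on the exterior algebra $H^*(X;\Zp)/\text{torsion}$. We must therefore show that the alternating product of the orders of the torsion groups is $1$. These groups are elementary by Theorem~\ref{LinKane}; let $\Theta(t)$ be their Poincar\'e polynomial. The mod $p$ and rational Poincar\'e polynomials of $X$ differ by $(1+t^{-1})\Theta(t)$. By Theorem~\ref{Browder}(1), both vanish to order $r\ge2$ at $t=-1$. Hence $\Theta(-1)=0$, as required.

Now suppose that $\pi$ is nontrivial, and use Proposition~\ref{Model}. Filtering $R$ by degree filters $\Mb$ with subquotients which are sums of even shifts of $V$. The volume $\vol(\tilde D)$ on $V$ thus gives a volume $e$ on $\Mb$, defined over $A$. We will show that $e$ agrees with $\epsilon$ at each character $\psi$ of $\pi$. Note that $\chi(\tilde DV)=0$: by \ref{Model}(2) and (3), the homology of $\tilde DV\otimes_A\Qp$ is an exterior algebra on $r-1\ge1$ generators.

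\emph{Nontrivial characters.} The complex $C^*(X';A)$ is acyclic at $\psi$, because $\psi$ is nontrivial on $\pi_1X'$. By \ref{Model}(1), the specialization $V_\psi$ is acyclic too. It is enough to show that $\vol(\tilde D)=\vol(d)$ on $V_\psi$.

If $\psi(g)\ne1$, then $\tilde D/(\psi(g)-1)$ is a contraction of square zero, and we use \ref{Rules}(1) and (2). If $\psi(g)=1$, then $\tilde D$ and $\tilde x$ are both chain maps, and we use \ref{Rules}(4).

\emph{The trivial character.} Tensor all the complexes with $\Qp$ over $A$, without changing notation. By \ref{Rules}(4), \ref{Rules}(1) and \ref{Model}(3), the volume $\vol(\tilde D)$ corresponds to $\vol(x_1)$ on $H(V)$.

The map $\lambda$ is rationally null. There is therefore a $B$--linear equivalence $\cK\otimes H\to M$, which modulo the $y_j$ gives the identification in Lemma~\ref{Rational}. Restrict it to $\cK\otimes H_0$ and compose with $M\to\Mb$. We obtain an $R$--linear map
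\begin{equation}\label{Comparison}
K\otimes H_0\to\Mb.
\end{equation}
By \ref{Model}(3) this is a quasi-isomorphism modulo $R^+$. It is thus a filtered quasi-isomorphism, under which $e$ corresponds to $\vol(x_1)$. On $H(K)\otimes H_0$ this volume becomes
\[
c^{\chi(H_0)}\vol(\hat w_1).
\]
If $r>k$ then $\chi(H_0)=0$, and if $r=k$ then $c=1$ by Lemma~\ref{Koszul}. In either case $e$ corresponds to $\vol(\hat w_1)$. It remains to show that \eqref{Comparison} carries the operator $\hat w_1$ to $\pm w_1$ on $H(\Mb)=H$, since $\vol(\pm w_1)$ is the standard volume.

For any differential graded $R$--module $N$, the operator $s=1\otimes\hat w_1$ on $N\otimes_B\cK$ is a chain map, and it is natural in $N$. Take first $N=K\otimes H_0$. The element
\[
\hat w_1\otimes1-1\otimes\hat w_1=\sum_jc_{1j}(x_j\otimes1-1\otimes x_j)/q_j
\]
is a boundary in $K\otimes_B\cK$, because each $c_{1j}$ is a boundary and each of the other factors is a cycle. Thus $s$ acts as $\hat w_1$ on the image of $H(N)$.

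Now take $N=\Mb$, and consider the quasi-isomorphisms
\[
M\otimes_B\Qp\leftarrow M\otimes_B\cK\to\Mb\otimes_B\cK.
\]
They identify the map $H(\Mb)\to H(\Mb\otimes_B\cK)$ with the inclusion $H\subset H^*(X';\Qp)$. The chain map $\tilde a_1\otimes1-1\otimes\hat w_1$ on the middle complex induces $w_1$ on the left and $-s$ on the right. Hence $\hat w_1$ corresponds to $-w_1$.
\end{proof}

\section{Surgery}\label{CSurgery}

In this section we deduce Theorem~\ref{Main}. A finite Poincar\'e complex with finite abelian fundamental group $\pi$ is \emph{weakly simple} if the torsion of its duality map lies in $SK_1(\Z\pi)\oplus\{\pm\pi\}$. This says that the determinant of the torsion lies in $\pm\pi$.

\begin{prop}\label{Simple}
Let $X$ be as in Theorem~\ref{Integral}. Then $X$ is homotopy equivalent to a weakly simple finite Poincar\'e complex with trivial Spivak fibration.
\end{prop}

\begin{proof}
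The space $X$ is finitely dominated, and its finite cover $\Xt$ satisfies Poincar\'e duality \cite{BrTorsion}. Since $\pi$ acts trivially on homology, $X$ is an oriented Poincar\'e space.

The ring $\Z\pi$ is commutative and one-dimensional, so the determinant identifies $\widetilde K_0(\Z\pi)$ with its Picard group. The existence of a volume over $\Z\pi$ therefore shows that $X$ is equivalent to a finite complex. Its Spivak fibration is trivial by \cite{BS}. Any unit of $\Z\pi$ can be realized as the torsion of a homotopy equivalence of finite complexes. We can thus arrange that $\epsilon$ is the volume given by a cellular basis.

Now compute the determinant $\delta\in(\Z\pi)^\times$ of the duality map. At a nontrivial character both complexes are acyclic and carry the volumes $\pm\vol(d)$, so $\delta$ has value $\pm1$. At the trivial character, $\pm\epsilon$ is the volume given by a monomial basis of $H^*(X;\Q)$. Up to signs and order, duality sends this basis to a fixed scalar multiple of the dual basis. Since $\chi(X)=0$, the value of $\delta$ is again $\pm1$. Thus $\delta$ has finite order, and by Higman's theorem it lies in $\pm\pi$.
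\end{proof}

A degree one normal map to a weakly simple complex of dimension $n$ has an obstruction in Wall's group $L'_n(\pi)$. The following is part of the calculation of these groups by Wall \cite[\S\S2.4, 3.3]{WallVI}; see also \cite{Bak,HT}. The orientation character is trivial throughout.

\begin{thm}\label{LGroups}
Let $\pi$ be a finite abelian group.
\begin{enumerate}
\item If $n\equiv2$ mod $4$, the kernel of the multisignature on $L'_n(\pi)$ is $L_n(1)=\Z/2$.
\end{enumerate}
Suppose in addition that the Sylow $2$--subgroup of $\pi$ is cyclic.
\begin{enumerate}\setcounter{enumi}{1}
\item If $n\equiv0$ mod $4$, the multisignature is injective on $L'_n(\pi)$.
\item If $n\equiv1$ mod $4$, or if $n\equiv3$ mod $4$ and $\pi$ has odd order, then $L'_n(\pi)=0$.
\item If $n\equiv3$ mod $4$ and $\pi$ has even order, then $L'_n(\pi)=\Z/2$. It is the image of $L_n(\Z)=\Z/2$ under a map of $\Z$ onto the Sylow $2$--subgroup.
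\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{Main}]
Since $X\simeq(S^1)^b\times X_0$, we may assume that $\pi_1X$ is finite. If $r=0$ then $X$ is contractible. If $r=1$ then $X$ is equivalent to $S^3$, $S^7$, $\mathbb RP^3$ or $\mathbb RP^7$ \cite{BrHigher}. Assume then that $r\ge2$, so that $n\ge6$.

By Proposition~\ref{Simple} there is a degree one normal map $N\to X$ with $N$ a closed framed manifold. It has an obstruction $\sigma\in L'_n(\pi)$.

If $n$ is even, the multisignature of $\sigma$ is the difference between those of $N$ and $X$. The multisignature of the closed manifold $N$ is its signature times the regular representation \cite[13B]{WallBook}, and this is zero because $N$ is framed. The multisignature of $X$ is its signature times the trivial representation. This is zero because the ideal generated by one exterior generator of $H^*(X;\Q)$ is a Lagrangian.

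In the cases listed in \ref{Main}(2), Theorem~\ref{LGroups} now gives $\sigma=0$. Surgery produces a stably parallelizable closed manifold equivalent to $X$. Its Euler characteristic is zero. If $n$ is odd, its mod $2$ semicharacteristic is also zero, since $\dim H^*(X;\mathbb F_2)$ is divisible by $2^r$. The manifold is therefore parallelizable \cite{BK}.

In the remaining cases $\sigma$ lies in a subgroup of order $2$, and if it is nonzero we change the normal map in the PL category. For $n\equiv2$ mod $4$, take a connected sum with the Kervaire manifold. For $n\equiv3$ mod $4$, choose an embedded $S^1\times D^{n-1}$ in $N$ which represents a generator of the Sylow $2$--subgroup. Replace it by the product of $S^1$ with a punctured Kervaire manifold. In each case this adds the nonzero element to $\sigma$ \cite[13A]{WallBook}. PL surgery then gives the required manifold.
\end{proof}

\section{A purity lemma}\label{CPurity}

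In this section we prove Lemma~\ref{Purity}, by counting dimensions in the Bockstein spectral sequence. We use the notation of \ref{Setup}, and nothing which comes after it.

\begin{lem}\label{Inequality}
Suppose that $E$ is a differential Hopf algebra, and that $F$ is a sub-Hopf algebra which consists of cycles of even degree. Let $\bar F$ be the image of $F$ in $H(E)$. Then
\[
\frac{\dim H(E)}{\dim\bar F}\le\dim H(E\dq F)\le\frac{\dim E}{\dim F}.
\]
\end{lem}

\begin{proof}
The second inequality is clear. We prove the first by induction on $\dim F$. Choose a nonzero primitive $y\in F$ with $y^p=0$. Put $E'=E/yE$, $F'=F/yF$ and $h=\dim H(E')$. Since $E'\dq F'=E\dq F$, it is enough to show that
\[
\dim H(E)/\dim\bar F\le h/\dim\bar F'.
\]
Filtering $E$ by powers of $y$ gives a spectral sequence which starts with $p$ copies of $H(E')$. In particular, $\dim H(E)\le ph$.

If $y$ is not a boundary, then $\bar F$ is free over $\Fp[y]/y^p$ and $\bar F/y\bar F$ maps onto $\bar F'$. Hence $\dim\bar F\ge p\dim\bar F'$, and we are done.

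Suppose that $y=dz$. The first differential in the spectral sequence has the form $y\partial$, where $\partial$ is a derivation of $H(E')$ with $\partial[z]=1$. If $\partial u=0$ then $u=\partial([z]u)$, and so $\partial$ has rank at least $h/2$. The next page has dimension at most $ph-(p-1)h=h$. Since $\bar F$ maps onto $\bar F'$, we are again done.
\end{proof}

\begin{lem}\label{Bound}
The Bockstein homology of $Z$ has dimension at most $2^r$.
\end{lem}

\begin{proof}
The algebra $Z$ is free over $\Lambda(x_1,\dots,x_k)$, and the $x_j$ are cycles. Hence $\dim H(Z)\le2^k\dim H(Q)$.

Now work in $H^*(\Xt;\Fp)$. By \eqref{wFacts}, $\beta w_i$ lies in $Q$ and represents a primitive element of $H(Q)$ of degree $2m_i$. If this element were nonzero, Theorem~\ref{Browder}(1) would make $2m_i$ a degree of $Q$, and hence of $H^*(\Xt;\Fp)$. Since $m_i$ is a power of $p$ and $H^1(\Xt;\Fp)=0$, this is excluded by Theorem~\ref{LinKane}.

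We can therefore make each $w_i$ into a cycle by subtracting an element of $Q$. Then $H^*(\Xt;\Fp)$ is, as a complex, a sum of $2^k$ shifts of $Q$. By Theorem~\ref{LinKane} its homology has dimension $2^r$, and so $\dim H(Q)=2^{r-k}$.
\end{proof}

Let $E_s$ be the cohomology Bockstein spectral sequence of $X$, and let $Y_s$ be the image of $B$ in $E_s$.

\begin{lem}\label{Maximal}
Let $s\ge2$. Suppose that $F$ is a sub-Hopf algebra of $E_s$ which contains $Y_s$ and is generated by reductions of integral torsion classes of even degree. Then $F=Y_s$.
\end{lem}

\begin{proof}
The algebra $F$ consists of permanent cycles, and its image in $E_\infty$ is $\Fp$. Applying Lemma~\ref{Inequality} on each page from the $s$th onward gives
\[
\dim E_s/\dim F\ge\dim E_\infty=2^r.
\]
Applying it to the images of $Y$ on the earlier pages, and using Lemma~\ref{Bound}, gives
\[
\dim E_s/\dim Y_s\le\dim H(Z)\le2^r.
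\]
Thus $\dim F\le\dim Y_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Purity}]
For $e>0$ let $G^e=H^e(X;\Zp)$, and let $I^e\subset G^e$ be the image of $B$. The group $I^e$ is finite. We show by induction on $e$ that it is pure, that is,
\[
I^e\cap p^jG^e=p^jI^e\quad\text{for all }j\ge1.
\]
A finite pure subgroup is a direct summand. By induction and the K\"unneth theorem, the subgroup
\[
U=\bigoplus_{0<i<e}I^i\otimes I^{e-i}
\]
is therefore a direct summand of $H^e(X\times X;\Zp)$.

Suppose that $f=p^ju$ with $f\in I^e$ and $u\in G^e$. The reduced coproduct $\bar\Delta f$ lies in $U$ and is divisible by $p^j$. Hence $\bar\Delta f=p^jh$ for some $h\in U$. The class $\bar\Delta u-h$ is killed by $p^j$, and so it maps to zero in
\[
E_{j+1}(X\times X)=E_{j+1}\otimes E_{j+1}.
\]
It follows that $Y_{j+1}$ and the torsion class $u$ generate a sub-Hopf algebra of $E_{j+1}$. We may assume that $e$ is even, since otherwise $I^e=0$. By Lemma~\ref{Maximal}, the image of $u$ lies in $Y_{j+1}$.

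The kernel of $G^e\to E_{j+1}$ is the sum of $pG^e$ and the subgroup killed by $p^j$. Thus $u=f'+pu'+u''$, with $f'\in I^e$ and $p^ju''=0$, and so $f=p^jf'+p^{j+1}u'$. We have shown that
\[
I^e\cap p^jG^e\subset p^jI^e+(I^e\cap p^{j+1}G^e).
\]
Since $I^e\cap p^jG^e=0$ for large $j$, purity follows by descending induction on $j$.

Finally, let $\varphi\in B$ be any homogeneous lift of $\ell_i^{m_i}$. Then $\lambda^*\varphi$ is divisible by $p$, and so by purity $\lambda^*\varphi=p\lambda^*\varphi'$ for some $\varphi'\in B$. Take $f_i=\varphi-p\varphi'$.
\end{proof}

\end{document}
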